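\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Oo}{\mathrm O}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sgn}{\mathrm{sgn}}\newcommand{\eps}{\varepsilon}
\newcommand{\Sk}{\mathrm S}\newcommand{\Mk}{\mathrm M}\newcommand{\Lk}{\mathrm L^2}
\newcommand{\one}{\mathbf 1}

\title{On the enumeration of level one Siegel cusp forms\\ in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

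\begin{document}
\maketitle

\noindent\emph{Abstract}\medskip

For which weights $k$ does $\Sp_{2g}(\Z)$ carry a nonzero Siegel cusp form? The tables of algebraic cusp forms of $\GL_n$ of small motivic weight answer this for $k\le 13$. We answer it for all weights, in every genus $g\ge 49$. Provided $kg$ is even, the condition is $k\ge g/2+6$ for even $k$, it is $k\ge g/2+1$ for $k\equiv 1\bmod 4$, and it is $k>2g/3$ for $k\equiv 3\bmod 4$. In every genus we also give an exact formula for the dimension when $k<2g/3$. The first forms of weight $3$ modulo $4$ are lifts of elliptic cusp forms through the symmetric square. Existence comes from Arthur's multiplicity formula. Vanishing comes from the poles of the standard $L$-function and the theta correspondence.\bigskip

\noindent\emph{R\'esum\'e}\medskip

Nous d\'eterminons, en tout genre $g\ge 49$, les poids $k$ pour lesquels $\Sp_{2g}(\Z)$ poss\`ede une forme parabolique de Siegel non nulle. En genre quelconque, nous donnons une formule exacte pour la dimension de l'espace de ces formes lorsque $k<2g/3$.

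\section*{Introduction}

\subsection*{The weights of Siegel cusp forms}

Put $\Gamma_g=\Sp_{2g}(\Z)$. Let $\Mk_k(\Gamma_g)$ be the space of Siegel modular forms of weight $k\geq 1$ and $\Sk_k(\Gamma_g)$ the subspace of cusp forms. By convention $\Sk_k(\Gamma_0)=\C$. In genus $1$, cusp forms exist exactly in the even weights $k\ge 12$ other than $14$. In genus $2$, Igusa showed that they exist in the even weights $k\ge 10$ and in the odd weights $k\ge 35$ other than $37$.

Two obstructions are classical in general. The space $\Sk_k(\Gamma_g)$ vanishes if $kg$ is odd, and it vanishes if $k<g/2$ (Freitag, Resnikoff, Weissauer). On the other hand it is nonzero if $kg$ is even and $k$ is large in terms of $g$. The difficulty is to locate the transition. For $k\le g$ the forms do not generate discrete series, and the usual dimension formulas do not apply.

Duke and Imamo\u{g}lu \cite{DI} brought the explicit formula of Riemann and Weil to this question. Chenevier and Lannes \cite{CL}, then Chenevier and Ta\"ibi \cite{CT}, used it to list the algebraic cuspidal representations of $\GL_n$ over $\Q$ of conductor $1$ and small motivic weight. Lachauss\'ee \cite{La} did the same in conductor $2$ and other small prime conductors. Through Arthur's classification \cite{Ar}, the lists in conductor $1$ give $\dim\Sk_k(\Gamma_g)$ for $k\le 13$ and all $g$ \cite[Theorem 2]{CT}. Weight $k$ involves motivic weights up to $2k-2$, and even the finiteness of such lists is known only up to motivic weight $23$, or $24$ under GRH \cite{Ch}. So this method cannot reach all weights.

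\subsection*{Global statements}

\begin{thmintro}\label{A}
Let $g\ge 49$. Then $\Sk_k(\Gamma_g)\neq 0$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $k$ is even and $k\ge g/2+6$;
\item[(ii)] $k\equiv 1\bmod 4$, $g$ is even and $k\ge g/2+1$;
\item[(iii)] $k\equiv 3\bmod 4$, $g$ is even and $k>2g/3$.
\end{enumerate}
For even $k\ge 24$, the criterion \emph{(i)} is valid in every genus $g\ge 1$.
\end{thmintro}

Since each fixed genus has only finitely many exceptional weights, the criterion is correct for all but finitely many pairs $(k,g)$. The vanishing statements follow from dimension formulas which hold in every genus. Let $X_n$ be the set of isometry classes of positive definite even unimodular lattices of rank $n$.

\begin{thmintro}\label{B}
Assume $3k<2g$.
\begin{enumerate}
\item[(i)] If $k$ is even, then
\[
\dim \Sk_k(\Gamma_g)=\sum_{r\ge 0}\dim \Sk_{2k-g-r}(\Gamma_1)\cdot\dim \Sk_k(\Gamma_r).
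\]
\item[(ii)] If $k\equiv 1\bmod 4$, then
\[
\dim \Sk_k(\Gamma_g)=\sum_{L\in X_{2k-2}}\dim\big(\Lambda^g(L\otimes\C)\big)^{\Oo(L)}.
\]
\item[(iii)] If $k\equiv 3\bmod 4$, then $\Mk_k(\Gamma_g)=0$.
\end{enumerate}
\end{thmintro}

In (i) only the genera $r\le 2k-g-12$ contribute. For example, if $k\ge 38$ is even and $g=2k-12$, the Ikeda lift of $\Delta$ spans $\Sk_k(\Gamma_g)$. The first forms beyond the range (iii) are described by the next result.

\begin{thmintro}\label{C}
For every even $\kappa\ge 2$ we have $\dim \Sk_{2\kappa-1}(\Gamma_{3\kappa-2})=\dim \Sk_\kappa(\Gamma_1)$. The eigenforms $F$ on the left correspond to the eigenforms $f$ on the right by
\[
L(s,F,\mathrm{St})=\prod_{|j|\le\kappa-1}L(s+j,\Sym^2 f).
\]
\end{thmintro}

Thus $\Sk_{23}(\Gamma_{34})$ is a line. Also $\Sk_{27}(\Gamma_{40})=0$, so that Theorem \ref{A} is false in genus $40$.

Some of the forms in Theorem \ref{A} were known. Ikeda's lifts \cite{Ik1} give those of type (i) when $g$ is even and $2k-g\ne 14$. The terms of Theorem \ref{B}(i) have the standard $L$-functions of Miyawaki lifts \cite{Ik2}; for $k>g$, Atobe \cite{At} obtained such forms from the multiplicity formula. Freitag's form of weight $13$ and genus $24$ \cite{Fr1} is the prototype for (ii). To our knowledge the lower bounds, the threshold $2g/3$ and the dimension formulas are new.

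We do not extend the classification on $\GL_n$ to larger motivic weights, and we leave undecided finitely many pairs with $g\le 48$. Like \cite{CL,CT,La}, this work takes Arthur's classification as an input, with whatever that classification depends on.

\subsection*{Method and plan}

As in \cite{La}, an upper bound and a construction are made to meet.
\begin{itemize}
\item \emph{The upper bound.} By M{\oe}glin and Renard \cite{MR}, the Arthur parameter of an eigenform with $3k<2g$ has a block whose length exceeds a third of the total dimension. That block is built on $\GL_1$ or $\GL_2$. In the second case a root number forces $k$ to be even. In the first, the standard $L$-function has a pole and the form comes from even unimodular lattices. The use of \cite{MR} for Siegel forms is due to \cite{CT}. The passage from a long block to a theta lift appears, for orthogonal groups, in the work of Bergeron, Millson and M{\oe}glin \cite{BMM}. For Siegel forms the link between poles and theta series goes back to B\"ocherer \cite{Bo}, Weissauer, and Kudla and Rallis \cite{KR}.
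\item \emph{The construction.} We write down parameters made of forms of genus $1$ and $2$, chosen so that all of Arthur's sign conditions hold.
\end{itemize}

Part I is local. Section \ref{real} recalls what is needed at the real place, and Section \ref{finite} describes the unramified vectors of the Weil representation at every prime, including $2$. Part II is global. Sections \ref{arthur} and \ref{theta} set up the multiplicity formula and the theta correspondence. Section \ref{limit} proves Theorem \ref{B}, and Section \ref{constr} proves Theorems \ref{C} and \ref{A}.

\part{Local study}

\section{The real place}\label{real}

\subsection{Notation}

We write $\one$ and $\sgn$ for the quadratic characters of the Weil group $\mathrm W_\R$. For $t\ge 1$, $I_t$ is its irreducible representation of dimension $2$ with weights $\pm t/2$. We have $\det I_t=\sgn^{t+1}$, $I_t\otimes\sgn=I_t$ and $I_t\otimes I_u=I_{t+u}\oplus I_{u-t}$ for $u>t$. The root number of $I_t$ is $i^{t+1}$. Hence, for $t$ odd and $u>t$ even,
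\begin{equation}\label{roots}
\eps(I_t)=\eps(I_t\otimes\sgn)=(-1)^{(t+1)/2},\qquad \eps(I_t\otimes I_u)=-1.
\end{equation}

Put $U[a]=U\boxtimes\Sym^{a-1}\C^2$, and call $a$ its \emph{length}. Its weights are obtained by adding $-\frac{a-1}2,\dots,\frac{a-1}2$ to those of $U$. The \emph{segment} of $I_t[a]$ is the set of $a$ consecutive numbers centred at $t/2$. The weights of $I_t[a]$ are the elements of the segment and their negatives.

Let $\rho_k(g)$ be the unitary lowest weight module of $\Sp_{2g}(\R)$ of scalar weight $k$. Its infinitesimal character is the multiset
\[
W_{k,g}=\{0\}\cup\{\pm(k-j):1\le j\le g\}.
\]
An Arthur parameter of $\Sp_{2g}(\R)$ with these weights has the form $\psi_\infty=\psi_u\oplus\bigoplus_j I_{t_j}[a_j]$, where $\psi_u$ is a sum of terms $\eta[a]$ with $\eta\in\{\one,\sgn\}$ and $a$ odd.

\subsection{The packets containing $\rho_k(g)$}

The following theorem is due to Arancibia, M{\oe}glin and Renard \cite{AMR} for $k>g$ and to M{\oe}glin and Renard \cite{MR} for $k\le g$. See \cite[\S5.2]{CT} for a summary.

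\begin{thm}\label{MR}
Let $\psi_\infty$ have weights $W_{k,g}$. Its packet contains $\rho_k(g)$ if and only if one of the following holds.
\begin{enumerate}
\item[(I)] $\dim\psi_u=1$, the segments are pairwise disjoint, and $2k>g+1$.
\item[(H1)] $k\le g$ and $\psi_\infty=\sgn^k[d]\oplus\psi^\flat$ with $d=2(g-k)+1$.
\item[(H2)] $g/2+1\le k\le g$ and $\psi_\infty=\sgn^{k-1}[d]\oplus\psi^\flat$ with $d=2(g-k)+3$.
\end{enumerate}
In \emph{(H1)} and \emph{(H2)} it is required that $d$ be the greatest length in $\psi_u$, and that $\psi^\flat$ be a parameter of the compact group $\Oo(2g+1-d)$ whose packet contains, respectively, the trivial representation and $\Lambda^g$.

In all cases $\rho_k(g)$ has multiplicity one in the packet. Let $\chi$ be the character of the component group attached to it. For a summand $I_t[a]$, let $c$ be the element acting by $-1$ on that summand and trivially elsewhere.
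\begin{enumerate}
\item[(a)] If $\psi_u$ is irreducible and $a$ is even, then $\chi(c)=(-1)^{a/2}$.
\item[(b)] In case \emph{(I)}, take an even number of summands $I_t[a]$ with $a$ odd and with segments made of positive integers. The product of their $\chi(c)$ is $(-1)^e$, where $e$ is the number of them for which $k-t/2$ is odd.
\end{enumerate}
\end{thm}

\emph{Remark.} The condition on $\psi^\flat$ holds if $\psi^\flat$ is a sum of terms $I_t[a]$ whose segments partition $\{0,\dots,k-1\}$ in case (H1), or $\{0,\dots,k-1\}\setminus\{g-k+1\}$ in case (H2). Indeed these sets give the infinitesimal characters of the trivial representation of $\Oo(2k)$ and of the representation $\Lambda^g$ of $\Oo(2k-2)$. So $\psi^\flat$ is an Adams--Johnson parameter, and its packet for the compact group consists of the representations with that infinitesimal character.

\begin{lem}\label{long}
In case \emph{(I)} with $k\le g$, some summand $I_t[a]$ has a segment starting at $k-g$. Its length satisfies $a\ge 2(g-k)+2$.
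\end{lem}

\begin{proof}
Put $\mu=g-k$. Among the weights of $\bigoplus_j I_{t_j}[a_j]$, the number $\mu$ occurs twice and $\mu+1$ at most once. The segments are disjoint, so one of them contains $-\mu$. Its centre is positive. If it contained $-\mu-1$ it would also contain $\mu+1$, and this weight would occur twice. So it starts at $-\mu$, and $a=t+2\mu+1$.
\end{proof}

\subsection{The theta correspondence}

Set
\[
n(k)=2k,\quad E=\one\quad(k\text{ even}),\qquad\qquad n(k)=2k-2,\quad E=\Lambda^g\quad(k\text{ odd}).
\]
Then $n(k)$ is divisible by $4$, and $E$ is a representation of the compact group $\Oo(n(k))$. Assume $g\le n(k)$. By Kashiwara and Vergne \cite{KV}, the theta lift of $E$ to $\Sp_{2g}(\R)$ is $\rho_k(g)$. Moreover $\one$ has a nonzero lift in every genus, and $\Lambda^g$ has no lift in genus $<g$.

\begin{lem}\label{definite}
Assume $k\le g\le n(k)$. Let $V$ be a real quadratic space of dimension $n(k)$ and trivial discriminant. If $\rho_k(g)$ has a nonzero theta lift to $\Oo(V)$, then $V$ is positive definite and the lift is $E$.
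\end{lem}

\begin{proof}
Otherwise $\rho_k(g)$ occurs in dimension $n(k)$ in two distinct Witt towers with the same discriminant. The first occurrence dimensions in two such towers add up to at least $4g+4$ \cite{SZ}. This contradicts $n(k)\le 2g$.
\end{proof}

\section{The finite places}\label{finite}

Let $(V,q)$ be a quadratic space over $\Q_p$ of even dimension $n$ and trivial discriminant. A lattice $M\subset V$ is \emph{even} if $q(M)\subset\Z_p$. Its dual for $x\cdot y=q(x+y)-q(x)-q(y)$ is written $M^\sharp$. Let $\omega$ be the Weil representation of $\Oo(V)\times\Sp_{2g}(\Q_p)$ on the Schwartz space of $V^g$, for an additive character of conductor $\Z_p$. Let $e$ be the projector onto the vectors fixed by $\Sp_{2g}(\Z_p)$.

For odd $p$ the next statement belongs to Howe's theory of unramified dual pairs \cite{Ho}. We need $p=2$ as well, and we use the averaging argument of Nebe, Rains and Sloane \cite{NRS}.

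\begin{prop}\label{weil}
Assume $n<2g$. The image of $e$ is spanned by the vectors $e(1_{L^g})$, where $L$ runs over the even unimodular lattices of $V$.
\end{prop}

\begin{proof}
Let $\varphi$ be a fixed vector. Choose an even lattice $M_0$ such that $\varphi$ is invariant under translation by $M_0^g$ and is supported in $(M_0^\sharp)^g$. Invariance under the unipotent radical of the Siegel parabolic shows that, for $x$ in the support, the lattice $M_x=M_0+\sum_i\Z_px_i$ is even. The group $\GL_g(\Z_p)$ is transitive on the $g$-tuples generating $M_x/M_0$, so $\varphi(x)$ depends only on $M_x$. By M\"obius inversion, $\varphi$ is a linear combination of functions $1_{M^g}$ with $M$ even.

It remains to treat $e(1_{M^g})$ for $M$ even, by induction on $N=[M^\sharp:M]$. Suppose $N>1$. The Fourier transform in the first variable, multiplied by a root of unity $\gamma$, is the action of an element of $\Sp_{2g}(\Z_p)$. Hence
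\[
e(1_{M^g})=\gamma N^{-1/2}\sum_{y\in M^\sharp/M}e\big(1_{(y+M)\times M^{g-1}}\big).
\]
A term with $q(y)\notin\Z_p$ is zero, since the unipotent radical acts on its function by a nontrivial character. Suppose $q(y)\in\Z_p$ and $y$ has order $p^h>1$, and put $M_y=M+\Z_py$. The average of the corresponding function over $\GL_g(\Z_p)$ is
\[
\big(1_{M_y^g}-1_{M_{py}^g}\big)\big/\big(p^{hg}-p^{(h-1)g}\big).
\]
Therefore $(1-c)\,e(1_{M^g})$ is a combination of vectors $e(1_{M'^g})$ with $M'\supsetneq M$ even, where
\[
c=\gamma N^{-1/2}\Big(1-\frac{\nu}{p^g-1}\Big)
\]
and $\nu$ is the number of $y$ of order $p$ with $q(y)\in\Z_p$.

Let $b$ be the order of the $p$-torsion of $M^\sharp/M$. Then $1<b\le N$, $\nu\le b-1$ and $b\le p^n<p^{2g}$. So $\nu/(p^g-1)<(b-1)/(\sqrt b-1)\le 1+\sqrt N$. It follows that $|c|<1$, which completes the induction.
\end{proof}

\begin{cor}\label{unram}
Assume $n<2g$. Suppose that an irreducible representation $\sigma$ of $\Oo(V)$ corresponds under $\omega$ to an unramified representation $\pi$ of $\Sp_{2g}(\Q_p)$. Then $V$ contains an even unimodular lattice $L$, and $\sigma^{\Oo(L)}\ne 0$ for every such $L$.
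\end{cor}

\begin{proof}
The image of $e$ surjects onto $\sigma\otimes\pi^{\Sp_{2g}(\Z_p)}\neq 0$. So some $e(1_{L^g})$ has a nonzero image, and this image is fixed by $\Oo(L)$. The even unimodular lattices of $V$ are maximal, hence conjugate under $\Oo(V)$.
\end{proof}

We also use the unramified theta correspondence of Rallis \cite{Ra1}. Let $V$ be split and $2g\ge n$. Every unramified $\sigma$ has a nonzero lift to $\Sp_{2g}(\Q_p)$. If unramified representations $\sigma$ and $\pi$ correspond, then
\begin{equation}\label{rallis}
L_p(s,\pi)=L_p(s,\sigma)\prod_{|j|\le g-n/2}\zeta_p(s+j).
\end{equation}

\part{Global study}

\section{Arthur's theory for $\Sp_{2g}$}\label{arthur}

\subsection{The multiplicity formula}

A \emph{parameter} is a formal sum $\psi=\bigoplus_i\pi_i[d_i]$ of distinct \emph{blocks} $\pi_i[d_i]$. Here $\pi_i$ is a self-dual cuspidal representation of $\GL_{n_i}$ over $\Q$ of conductor $1$. It is orthogonal if the length $d_i$ is odd and symplectic if $d_i$ is even. The dimension of the block is $n_id_i$. We write $[d]$ for $\one[d]$. All $L$-functions below are taken without their archimedean factors. Put
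\[
L(s,\psi)=\prod_i\ \prod_{j=-(d_i-1)/2}^{(d_i-1)/2}L(s+j,\pi_i).
\]
By \cite{JS}, the Euler product $L(s,\pi_i)$ converges absolutely for $\mathrm{Re}\,s>1$, and the Satake eigenvalues of $\pi_i$ at $p$ have absolute value $<p^{1/2}$.

The central character of each $\pi_i$ is quadratic and unramified, hence trivial. So $\pi_i=\one$ if $n_i=1$, and $\pi_i$ is symplectic if $n_i=2$. We write $\Delta_t$ for a representation of $\GL_2$ generated by an eigenform of $\Sk_{t+1}(\Gamma_1)$. These are exactly the $\pi_i$ with real component $I_t$. They exist for odd $t\ge 11$, $t\ne 13$. The root numbers $\eps(\pi_i\times\pi_j)$ are computed at the real place.

Let $\Lk_k(\Gamma_g)\subset\Mk_k(\Gamma_g)$ be the subspace of square-integrable forms. It contains $\Sk_k(\Gamma_g)$, and equals it if $k>g$ \cite{Wa}. For odd $k$ we have
\begin{equation}\label{odd}
\Mk_k(\Gamma_g)=\Lk_k(\Gamma_g)=\Sk_k(\Gamma_g),
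\end{equation}
because there are no forms of odd weight in odd genus, so that Siegel's operator $\Phi$ vanishes.

\begin{thm}[Arthur \cite{Ar}, in the form of {\cite[\S5]{CT}}]\label{AMF}
The Hecke eigenspaces of $\Lk_k(\Gamma_g)$ are lines. They are in bijection, by $L(s,F,\mathrm{St})=L(s,\psi)$, with the parameters $\psi$ of dimension $2g+1$ and weights $W_{k,g}$ such that $\psi_\infty$ satisfies the conditions of Theorem \ref{MR} and $\chi$ agrees with Arthur's character $\eps_\psi$.

If exactly one block has odd dimension, the last condition says that, for each block of even dimension,
\begin{equation}\label{sign}
\chi(s_i)=\prod_{j\ne i}\eps(\pi_i\times\pi_j)^{\min(d_i,d_j)},
\end{equation}
where $s_i$ acts by $-1$ on that block and trivially on the others.
\end{thm}

We then say that $\psi$ \emph{occurs} in $\Lk_k(\Gamma_g)$. If $\psi_u$ is irreducible and $d_i$ is even, Theorem \ref{MR}(a) gives
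\begin{equation}\label{even}
\chi(s_i)=(-1)^{n_id_i/4}.
\end{equation}

\subsection{Adding a long block}

\begin{prop}\label{lift}
Let $r\ge 0$, let $a\ge 2$ be even, and let $\Delta_t$ be given. Put
\[
g=a+r,\qquad k=r+\frac{a+t+1}2.
\]
Let $\psi'$ be a parameter with weights $W_{k,r}$, all of whose lengths are $<a$. Then $\psi=\Delta_t[a]\oplus\psi'$ occurs in $\Lk_k(\Gamma_g)$ if and only if $k$ is even and $\psi'$ occurs in $\Sk_k(\Gamma_r)$. In that case the form attached to $\psi$ is cuspidal as soon as $r\le 1$ or $g-k>r$.
\end{prop}

For $r=0$ we have $\psi'=[1]$, which occurs in $\Sk_k(\Gamma_0)$ by convention.

\begin{proof}
The segment of $I_t[a]$ is $\{k-g,\dots,k-r-1\}$. Since $k-r\ge 7$, the weights of $\psi'$ are distinct and do not include $1$. So $\dim\psi'_u=1$, and the segments of $\psi'_\infty$ partition $\{k-r,\dots,k-1\}$. Both $\psi$ and $\psi'$ are therefore in case (I). Each has exactly one block of odd dimension, and that block has length $1$. It remains to compare the conditions \eqref{sign}.

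Consider first the block $\Delta_t[a]$. The left side of \eqref{sign} is $(-1)^{a/2}$. The right side is the product of $\eps(\Delta_t\times\pi_j)$ over the blocks of $\psi'$ of odd length. Every positive weight of these $\pi_j$ is an integer greater than $t/2$. The number of these weights is congruent to $r$ modulo $2$, since blocks of even length cover an even number of elements of $\{k-r,\dots,k-1\}$. The weight $0$ occurs once. By \eqref{roots}, the right side is $(-1)^{(t+1)/2+r}$. So the condition for this block says that $k$ is even.

Now let $\pi_i[d_i]$ be a block of $\psi'$ of even dimension. If $d_i$ is odd, then $\pi_{i,\infty}$ is a sum of $n_i/2$ terms $I_u$ with $u$ even, and $n_i/2$ is even because the determinant is trivial. By Theorem \ref{MR}(a) and (b), $\chi(s_i)$ is the same for $\psi$ and for $\psi'$. The right sides of \eqref{sign} differ by $\eps(\pi_i\times\Delta_t)^{d_i}$. This is $1$ if $d_i$ is even. It is $(-1)^{n_i/2}=1$ if $d_i$ is odd. This proves the first assertion.

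Suppose that the form $F$ attached to $\psi$ has $\Phi F\ne0$. By Zharkovskaya's relation \cite[Ch.~IV]{Fr2}, the Satake parameter of $F$ at $p$ is that of $\Phi F$ together with the two eigenvalues $p^{\pm(g-k)}$. By Deligne's theorem, the eigenvalues coming from $\Delta_t[a]$ have absolute value $p^j$ with $j\notin\Z$. So both $p^{\pm(g-k)}$ come from $\psi'$.

This is impossible if $r=0$, as $\psi'$ then has dimension $1$. If $r=1$, then $\psi'=\Sym^2\Delta_{k-1}$ is tempered, whereas $g$ is odd and so $g\ne k$. In general the eigenvalues of $\psi'$ have absolute value $<p^{r+1/2}$, which excludes $g-k>r$.
\end{proof}

\section{Link with even unimodular lattices}\label{theta}

For a quadratic space $V$ over $\Q$ of even dimension and trivial discriminant, write $\theta_V(\pi)$ for the global theta lift of a cuspidal representation $\pi$ of $\Sp_{2g}$. Write $\theta_j(\sigma)$ for the lift to $\Sp_{2j}$ of a cuspidal representation $\sigma$ of $\Oo(V)$.

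If $8\mid n$, the spaces $L\otimes\Q$ with $L\in X_n$ are all isometric to one space $V_n$, which is split at every prime. Every automorphic form on $\Oo(V_n)$ is cuspidal. We use the following results.

\begin{enumerate}
\item[(T1)] (Kudla--Rallis \cite[Theorem 7.2.5]{KR}.) Suppose that a partial standard $L$-function of $\pi$ has a pole at an integer $s_0\ge1$. Then $s_0\le g/2+1$, and $\theta_V(\pi)\ne0$ for some $V$ of dimension $2g+2-2s_0$ and trivial discriminant.

\item[(T2)] (Rallis \cite{Ra2}, M{\oe}glin \cite{Mo}.) A nonzero lift $\theta_g(\sigma)$ is cuspidal if and only if $\theta_j(\sigma)=0$ for all $j<g$. In either direction, a nonzero cuspidal lift of an irreducible cuspidal representation is irreducible, and lifting it back gives the original space of forms.

\item[(T3)] (Gan--Qiu--Takeda \cite[Theorems 1.2 and 1.3]{GQT}.) Let $\sigma$ be an irreducible automorphic representation of $\Oo(V_n)$, unramified at every prime, and let $n/2\le j\le n-1$. Suppose that $\theta_i(\sigma)=0$ for $i<j$, that $\sigma_\infty$ has a nonzero lift in genus $j$, and that $L(s,\sigma)$ has no zero at $s=j+1-n/2$. Then $\theta_j(\sigma)$ contains a nonzero vector fixed by $\Sp_{2j}(\widehat\Z)$.

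\item[(T4)] (Ta\"ibi \cite{Ta}; see \cite[Ch.~8]{CL}.) For $\sigma$ as in (T3), we have $L(s,\sigma)=L(s,\psi')$ for a parameter $\psi'$ of dimension $n$ whose weights are the infinitesimal character of $\sigma_\infty$.
\end{enumerate}

Let us explain how (T3) follows from the cited theorems. All the local lifts of $\sigma$ are nonzero, by the end of Section \ref{finite}. The completed $L$-function is then holomorphic at the given point, by \cite[Theorem 1.2(ii)]{GQT}. It is nonzero there, because archimedean factors have no zeros. So $\theta_j(\sigma)\ne0$, by \cite[Theorem 1.3(ii)]{GQT} with $\epsilon_0=-1$. In the inner product formula we may use the unramified data at every prime, since their normalized local integrals are nonzero. This gives the fixed vector.

\section{Weights below two thirds of the genus}\label{limit}

\subsection{The shape of the parameter}

\begin{prop}\label{shape}
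Assume $3k\le 2g+1$, and let $\psi$ occur in $\Lk_k(\Gamma_g)$. Then $\psi$ has one of the following types.
\begin{enumerate}
\item[(a)] $\psi=\Delta_t[a]\oplus\psi'$ as in Proposition \ref{lift}. In particular $k$ is even.
\item[(b)] $\psi=[d]\oplus\psi'$ with $d=2g+1-n(k)>n(k)/2$. Each block of $\psi'$ either is $[d']$ with $d'\le d-2$, or has $n_i\geq 2$ and length at most $n(k)/2$.
\item[(c)] $3k=2g+1$ and $\psi=\pi[k]$, where $\pi$ has dimension $3$ and weights $0,\pm(k-1)/2$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $k\le g$. In case (I), take the summand $I_t[a]$ of Lemma \ref{long}. Then $3a\ge 6(g-k)+6>2g+1$. The block containing it therefore has $n_i=2$, and it is some $\Delta_t[a]$ with $a$ even. Put $r=g-a$. The segment of $I_t[a]$ is $\{k-g,\dots,k-r-1\}$, so $k=r+(a+t+1)/2$. The other blocks have weights $W_{k,r}$ and total dimension $2g+1-2a<a$. This is type (a).

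In cases (H1) and (H2), let $\pi_i[d]$ be the block containing the distinguished summand $\eta[d]$. We have $3d\ge 2g+1$, with equality only in case (H1) with $3k=2g+1$. So either $n_i\le2$, or $n_i=3$ and $\psi$ is of type (c). Since $d$ is odd, $n_i\ne 2$.

Suppose $n_i=1$. Then $\eta=\one$. So $k$ is even in case (H1) and odd in case (H2), and in both cases $d=2g+1-n(k)$. In case (H1) we have $3k\le 2g$ by parity, so $d\ge k+1$. In case (H2) we have $d\ge k+2$. Thus $d>n(k)/2$. Another block $[d']$ has $d'<d$, because $d$ is the greatest length in $\psi_u$ and the blocks are distinct. The remaining blocks have $n_j\geq2$, so their length is at most $\frac12\dim\psi'=n(k)/2$.
\end{proof}

\subsection{Cusp forms of type (b)}

\begin{prop}\label{lattice}
Assume $3k\le2g+1$. Let $F$ be a cuspidal eigenform of type \emph{(b)}, let $\pi$ be the representation it generates, and put $n=n(k)$. Then $g\le n$ and $8\mid n$. The lift $\sigma=\theta_{V_n}(\pi)$ is nonzero, irreducible and unramified at every prime. It satisfies $\sigma_\infty=E$, $\theta_g(\sigma)=\pi$ and $L(s,\sigma)=L(s,\psi')$.
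\end{prop}

\begin{proof}
Put $s_0=(d+1)/2$. All lengths in $\psi'$ are $<d$. So at $s_0$ every factor of $L(s,\psi')$ is evaluated at a point $\ge3/2$, where it is finite and nonzero. Hence $L(s,F,\mathrm{St})$ has a pole at $s_0$, coming from $\zeta(s-\frac{d-1}2)$. No local factor has a pole there, so the same holds for every partial $L$-function.

We have $2g+2-2s_0=n$. By (T1), $g\le n$ and $\theta_V(\pi)\ne0$ for some $V$ of dimension $n$ and trivial discriminant. By Lemma \ref{definite}, $V$ is positive definite. By (T2), $\sigma=\theta_V(\pi)$ is irreducible and $\theta_g(\sigma)=\pi$. Its real component is $E$.

Since $k\equiv 1\bmod 2$ or $3k\le 2g$, we have $n<2g$, and Corollary \ref{unram} applies at every prime. It shows that $V$ contains an even unimodular lattice locally everywhere, hence globally, and that $\sigma$ is unramified. Therefore $8\mid n$ and $V\simeq V_n$. Finally $g-n/2=(d-1)/2$, so \eqref{rallis} gives $L(s,\sigma)=L(s,\psi')$.
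\end{proof}

\begin{prop}\label{notcusp}
If $k$ is even and $3k<2g$, no cuspidal eigenform is of type \emph{(b)}.
\end{prop}

\begin{proof}
Suppose there is one, and let $\sigma$ be as above. Then $n=2k$ and $\sigma_\infty=\one$. As $\theta_g(\sigma)$ is cuspidal, (T2) gives $\theta_j(\sigma)=0$ for all $j<g$. We apply (T3) with $j=g-1$, which lies between $n/2$ and $n-1$. It shows that $L(s,\psi')$ vanishes at $s=g-k=(d-1)/2$.

At that point, the factors attached to a block $\pi_i[d_i]$ are evaluated at points $\ge(d-d_i)/2$. Since $k$ is even and $2(g-k)>k$, we have $d\ge k+3$. If $n_i\ge2$, then $d_i\le k$, so these points are $\ge3/2$. If $n_i=1$, the factors are $\zeta$ at integers $\ge1$. None of them vanishes, which is a contradiction.
\end{proof}

\emph{Remark.} For $3k=2g$ and $\psi=\Delta_{k-1}[k]\oplus[k+1]$, the central value of $L(s,\Delta_{k-1})$ appears among these factors. This is why the inequality in Theorem \ref{B} is strict.

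\subsection{Proof of Theorem \ref{B}}

Assume $3k<2g$. Type (c) does not arise.\medskip

\emph{Weight $k\equiv3\bmod4$.} Type (a) requires $k$ even. Type (b) requires $8\mid 2k-2$, by Proposition \ref{lattice}. So $\Sk_k(\Gamma_g)=0$, and we conclude by \eqref{odd}.\medskip

\emph{Even weight.} By Proposition \ref{notcusp}, every cuspidal eigenform is of type (a). Its parameter is $\Delta_t[g-r]\oplus\psi'$, where $t+1=2k-g-r$ and $\psi'$ occurs in $\Sk_k(\Gamma_r)$.

Conversely, take such a pair $(\Delta_t,\psi')$ and put $a=g-r=2k-2r-t-1$, an even integer. The hypothesis $3k<2g$ is equivalent to $3(2k-g)<g$, and also to $2k-g<g-k$. Since $r\le 2k-g-12$, we get $a>2r+1$ and $g-k>r$. So Proposition \ref{lift} yields a cusp form.

The pair is determined by the parameter, since $\Delta_t[a]$ is its longest block. Counting pairs with Theorem \ref{AMF} gives formula (i).\medskip

\emph{Weight $k\equiv1\bmod4$.} Put $n=2k-2$. Every cuspidal eigenform is of type (b). If $g>n$, both sides of (ii) vanish, by Proposition \ref{lattice}. Assume $g\le n$.

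Let $\mathcal P$ be the set of irreducible spaces of cusp forms on $\Sp_{2g}$ that are unramified at every prime and have real component $\rho_k(g)$. By Theorem \ref{AMF}, $|\mathcal P|=\dim\Sk_k(\Gamma_g)$. Let $\mathcal S$ be the set of irreducible spaces of automorphic forms on $\Oo(V_n)$ that are unramified at every prime and have real component $\Lambda^g$. Proposition \ref{lattice} gives a map $\theta_{V_n}:\mathcal P\to\mathcal S$.

Let $\sigma\in\mathcal S$. We claim that $\theta_g(\sigma)\in\mathcal P$. We have $\theta_j(\sigma)=0$ for $j<g$, because this already holds at the real place. By (T2), it suffices to find a nonzero $\Sp_{2g}(\widehat\Z)$-fixed vector in $\theta_g(\sigma)$.

Suppose $g<n$, and put $m=g-k+1$. The parameter $\psi'$ given by (T4) has no weight equal to $m$, so a block $[d']$ has $d'\le 2m-1$. The other blocks have length at most $n/2=k-1<2m$. So at $s=g+1-n/2=m+1$, every factor of $L(s,\psi')$ is evaluated at a point $>1$. It is nonzero there, and (T3) provides the vector.

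Suppose $g=n$. A nonzero unramified vector of $\sigma$ is a family of elements $f(L)\in(\Lambda^n(L\otimes\C))^{\Oo(L)}$, not all zero. The lift $\theta_n(\sigma)$ contains the theta series
\[
\sum_{L\in X_n}\frac1{|\Oo(L)|}\sum_{x\in L^n}\langle x_1\wedge\dots\wedge x_n,f(L)\rangle\,e^{\pi i\,\mathrm{tr}((x_i\cdot x_j)Z)}.
\]
Its coefficient at the Gram matrix of a basis $(e_i)$ of $L$ is $\langle e_1\wedge\dots\wedge e_n,f(L)\rangle$. So the series is nonzero, and the claim is proved.

By (T2), the maps $\theta_{V_n}$ and $\theta_g$ are inverse bijections between $\mathcal P$ and $\mathcal S$. In particular $\mathcal S$ is finite, so each of its members has multiplicity one. The lattices of $X_n$ form a single genus. Hence $|\mathcal S|=\sum_{L\in X_n}\dim(\Lambda^g(L\otimes\C))^{\Oo(L)}$. \qed

\section{Constructions and end of the proofs}\label{constr}

The block $\Delta_{2y+3}[4]$ has segment $\{y,y+1,y+2,y+3\}$ and exists for every $y\ge6$. So any interval of integers $\ge 6$ whose cardinality is divisible by $4$ can be covered by such blocks. We call this \emph{filling} the interval.

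\subsection{In weight $3$ modulo $4$}

\begin{prop}\label{three}
Let $k\equiv3\bmod4$ and let $g$ be even, with $3k>2g$. Assume that $w=g-k$ satisfies $w\ge11$ and $w\ne13$. Then $\Sk_k(\Gamma_g)\ne0$.
\end{prop}

\begin{proof}
The integer $w$ is odd, so some $\Delta_w$ exists. By Gelbart and Jacquet, $\Sym^2\Delta_w$ is cuspidal and orthogonal of conductor $1$, with real component $I_{2w}\oplus\sgn$. The block $\Sym^2\Delta_w[2w+1]$ therefore contributes $\sgn[2(g-k)+1]$ and the segment $\{0,\dots,2w\}$.

The interval $\{2w+1,\dots,k-1\}$ has $3k-2g-1$ elements, a nonnegative multiple of $4$. Fill it, and let $\psi$ be the resulting parameter. By the remark after Theorem \ref{MR}, $\psi_\infty$ is in case (H1).

There is one block of odd dimension. For each of the others, \eqref{even} gives $\chi(s_i)=1$, and all exponents in \eqref{sign} are equal to $4$. So $\psi$ occurs in $\Lk_k(\Gamma_g)$, which is $\Sk_k(\Gamma_g)$ by \eqref{odd}.
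\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $k=2\kappa-1$, $g=3\kappa-2$ and $w=\kappa-1$. Then $k\equiv3\bmod4$, $3k=2g+1$ and $g-k=w$. Types (a) and (b) are excluded as in the proof of Theorem \ref{B}(iii). So each eigenform has parameter $\pi[k]$, with $\pi$ orthogonal of weights $0,\pm w$.

By Theorem \ref{AMF} in genus $1$, such $\pi$ correspond bijectively to the eigenforms of $\Sk_\kappa(\Gamma_1)$, by $\pi=\Sym^2\Delta_w$. Each $\Sym^2\Delta_w[k]$ does occur, by the proof of Proposition \ref{three}.
\end{proof}

\subsection{In weight $1$ modulo $4$}

We need one family of representations of $\GL_4$. Let $\Sk_{j,\kappa}(\Gamma_2)$ be the space of cusp forms of weight $\Sym^j\otimes\det^\kappa$. For $j>0$ and $\kappa>3$, its eigenforms correspond to the symplectic cuspidal representations of $\GL_4$ of conductor $1$ with real component $I_{j+2\kappa-3}\oplus I_{j+1}$; see \cite[\S9.1]{CL} or \cite[\S8.2]{La}.

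The spaces $\Sk_{12,6}(\Gamma_2)$ and $\Sk_{12,7}(\Gamma_2)$ are nonzero. They correspond to the representations with real components $I_{21}\oplus I_{13}$ and $I_{23}\oplus I_{13}$ in \cite[\S1.3]{CT}. Viewing forms as polynomial-valued and multiplying, we get $\Sk_{24,13}(\Gamma_2)\ne0$. Multiplying by powers of the Eisenstein series of weight $4$ gives $\Sk_{24,m-9}(\Gamma_2)\ne0$ for every $m\equiv2\bmod4$ with $m\ge22$. For such $m$ there is thus a symplectic $\Delta_{2m+3,25}$ with real component $I_{2m+3}\oplus I_{25}$.

\begin{prop}\label{one}
Let $k\equiv1\bmod4$ and let $g$ be even. Assume that $m=g-k+1$ satisfies $22\le m\le k-1$. Then $\Sk_k(\Gamma_g)\ne0$.
\end{prop}

\begin{proof}
The integer $m$ is even, and $k-1-m\equiv m\bmod 4$. Start from $[2m+1]\oplus\Delta_{11}[12]$. The second block has segment $\{0,\dots,11\}$.
\begin{itemize}
\item If $m\equiv0\bmod4$, fill $\{12,\dots,m-1\}$ and $\{m+1,\dots,k-1\}$.
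\item If $m\equiv2\bmod4$, add $\Delta_{2m+3,25}[2]$, whose segments are $\{12,13\}$ and $\{m+1,m+2\}$. Then fill $\{14,\dots,m-1\}$ and $\{m+3,\dots,k-1\}$.
\end{itemize}
In both cases the segments partition $\{0,\dots,k-1\}\setminus\{m\}$, and $2m+1=2(g-k)+3$. So the resulting parameter $\psi$ is in case (H2).

Every block other than $[2m+1]$ has even length $<2m+1$ and dimension divisible by $8$. Hence all exponents in \eqref{sign} are even, and $\chi(s_i)=1$ by \eqref{even}. So $\psi$ occurs in $\Lk_k(\Gamma_g)=\Sk_k(\Gamma_g)$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\emph{Even weight.} Assume $k\ge24$ or $g\ge49$. If $g>2k-12$, then $3k<2g$: this follows from $2g\ge4k-22$ when $k\ge24$, and from $g\ge49$ when $k\le22$. Every term of Theorem \ref{B}(i) is then zero, so $\Sk_k(\Gamma_g)=0$.

Suppose $s=2k-g\ge12$. Then $k\ge24$ under either assumption. The case $g=1$ is classical, so let $g\ge2$. Choose $r=s-12$ if $s\in\{14,15\}$. Otherwise choose $r\in\{0,1\}$ with $r\equiv g\bmod2$. Then $s-r$ is even, at least $12$ and different from $14$, so some $\Delta_{s-r-1}$ exists.

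We have $\Sk_k(\Gamma_r)\ne0$. Indeed there is a cusp form of weight $12$ in each genus $\le3$ (see \cite{Mi} for genus $3$), and it can be multiplied by the Eisenstein series of weights $4$ and $6$. Let $\psi'$ occur in $\Sk_k(\Gamma_r)$, and put $a=g-r$. If $r\le1$, the only length in $\psi'$ is $1$, and $a\ge2$. If $r\in\{2,3\}$, then $a\ge30>2r+1$ and $g-k=k-s\ge9>r$. In both cases Proposition \ref{lift} gives a cusp form of weight $k$ and genus $g$.\medskip

\emph{Odd weight.} We may assume $g$ even, so $g\ge50$. If $k\equiv3\bmod4$ and $3k\le2g$, then $3k<2g$, and $\Sk_k(\Gamma_g)=0$ by Theorem \ref{B}(iii). If $k\equiv1\bmod4$ and $2k<g+2$, then $3k<2g$ and $g>2k-2$, so $\Sk_k(\Gamma_g)=0$ by Theorem \ref{B}(ii).

For the converse, multiplication by the theta series of $\mathrm E_8$ injects $\Sk_k(\Gamma_g)$ into $\Sk_{k+4}(\Gamma_g)$. So it suffices to treat the least admissible $k$ in each class modulo $4$.

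For $k\equiv3\bmod4$, the least $k$ has $3k-2g\in\{1,5,9\}$. Hence $g-k\ge(g-9)/3>13$, and Proposition \ref{three} applies.

For $k\equiv1\bmod4$, the least $k$ has $2k-g\in\{2,4,6,8\}$. Hence $22\le g-k+1\le k-1$, and Proposition \ref{one} applies. \qed

\appendix
\section{Table of minimal weights}

The table gives the least weight of a nonzero cusp form in each class modulo $4$, according to Theorem \ref{A}. A dash means that there is none.

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}
\hline
$g$ & 49 & 50 & 52 & 54 & 56 & 100 & 200 & 1000\\ \hline\hline
$k\equiv0$ & 32 & 32 & 32 & 36 & 36 & 56 & 108 & 508\\ \hline
$k\equiv1$ & -- & 29 & 29 & 29 & 29 & 53 & 101 & 501\\ \hline
$k\equiv2$ & 34 & 34 & 34 & 34 & 34 & 58 & 106 & 506\\ \hline
$k\equiv3$ & -- & 35 & 35 & 39 & 39 & 67 & 135 & 667\\ \hline
\end{tabular}
\end{center}

\end{document}
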